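# Exclusive $\eta_Q+\gamma$ and $\chi_{QJ}+\gamma$ production from $e^+e^-$ annihilation at relative order $v^4$

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the nonrelativistic QCD factorization formulas for $e^+e^-\to\gamma^*\to H+\gamma$, with $H=\eta_Q$ or $\chi_{QJ}$, through relative order $v^4$ at leading order in the strong coupling. All helicity amplitudes are given, including the chromoelectric and chromomagnetic operators required by the velocity-scaling rules. Complete results were previously available through order $v^2$. The same amplitudes give the two-photon widths of $\chi_{Q0}$ and $\chi_{Q2}$ through relative order $v^4$. When the kinematics is written in terms of the physical meson mass, the new terms are the leading relativistic corrections to the ratio $\sigma[\eta_Q+\gamma]/\Gamma[\eta_Q\to\gamma\gamma]$ and to the angular distribution of $\chi_{Q1}+\gamma$. Each of these corrections is a single combination of gluonic matrix elements.

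## I. INTRODUCTION

Chung, Lee, and Yu [1] computed the cross sections for $e^+e^-\to H+\gamma$, where $H$ is a quarkonium with $C=+1$, in nonrelativistic QCD (NRQCD) [2]. They worked at leading order in the coupling $\alpha_s$ and the heavy-quark velocity $v$. Belle later measured $\sigma[\chi_{c1}+\gamma]=17.3^{+4.2}_{-3.9}\pm1.7$ fb and set upper limits for $\eta_c$, $\chi_{c0}$, and $\chi_{c2}$ [3]. The radiative corrections are now known at one loop [4,5] and two loops [6], and collinear logarithms have been resummed for $\eta_Q$ [7].

Less is known about the expansion in $v$. Sang and Chen obtained the order-$v^2$ term for $\eta_Q$ [4], and Xu *et al.* computed order-$\alpha_sv^2$ terms for operators without field strengths [8]. Brambilla *et al.* completed order $v^2$ for $\chi_{QJ}$ by adding a chromoelectric operator [9]. They noted that the order-$v^4$ terms, which count like those of order $\alpha_s^2$, were unavailable. A recent survey that includes $D$ waves also stops at order $v^2$ [10]. Fan, Lee, and Yu [11] and Babiarz *et al.* [12] resummed a class of corrections for $\eta_Q$. That class omits the field-strength operators and is therefore incomplete at order $v^4$. Order-$v^4$ calculations that account for such operators exist for $S$-wave decays [13,14] and for Higgs decay into $J/\psi+\gamma$ [15]. For $\chi_{QJ}\to\gamma\gamma$, complete results reach relative order $v^2$ [9,14,16].

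In this paper, we complete order $\alpha_s^0v^4$ for all the states of Ref. [1]. To our knowledge, this is the first complete calculation at that order for a $P$-wave production or decay amplitude. We combine two standard tools, the quark propagator in a background field [17] and the Foldy–Wouthuysen transformation [18]. Section II contains the derivation, whose main results are Eqs. (18) and (21) and Tables I and II. Section III lists the numerical inputs, Sec. IV discusses the $B$ factories, and Sec. V is a summary.

## II. PERTURBATIVE CALCULATION

We assume NRQCD factorization and the velocity-scaling rules of Ref. [2], including approximate heavy-quark spin symmetry. The heavy-quark mass $m$ is set to 1 unless it is displayed. We abbreviate $\mathbf a\cdot\mathbf b$ as $(ab)$ and $\mathbf a\cdot\nabla$ as $\nabla_a$. Derivatives of field strengths are covariant.

### A. Amplitude

Let $M$ be the physical mass of $H$. In the $H$ rest frame the real photon has momentum $k=\omega(1,\hat{\mathbf z})$, and we define

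$$
\omega=\frac{s-M^2}{2M},\qquad u=\frac m\omega,\qquad r=\frac{M^2}{s}. \tag{1}
$$

We expand in $v$ at fixed $u$. By time reversal and parity, it suffices to consider $H+\gamma\to\gamma^*$ with photon polarization $\epsilon=(1,i,0)/\sqrt2$.

For short-distance coefficients of order $\alpha_s^0$, the gluon field is a soft background. With $\pi^\mu=iD^\mu$, the quark field obeys $\pi_0\Psi=H_D\Psi$, where $H_D=(\alpha\pi)+\gamma^0$. We write

$$
[\pi_0,\pi^i]=\mathcal E^i\equiv igE^i,\qquad F^{ij}\equiv[\pi^i,\pi^j]=i\epsilon^{ijk}B^k ,
$$

with $g$ absorbed into $B$. Absorption of the photon produces a wave $e^{-ik\cdot x}\Phi$ that satisfies

$$
(\pi_0+\omega-H_D-\omega\alpha_z)\Phi=(\alpha\epsilon)\Psi .
$$

Multiplying by $(\pi_0+\omega+H_D+\omega\alpha_z)/2\omega$ and using the Dirac equation on the right side gives

$$
\Big\{\pi_0-\pi_z+\frac u2\big[\pi_0^2-H_D^2-(\alpha\mathcal E)\big]\Big\}\Phi=\mathcal V\Psi,\qquad
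\mathcal V=u(\epsilon\pi)+\tfrac12(1+\gamma_5)(\Sigma\epsilon), \tag{2}
$$

where $\alpha^i=\gamma_5\Sigma^i$.

The two orderings of the photon vertices contribute equally for $C=+1$. The amplitudes for meson helicity of magnitude $\lambda$ are therefore

$$
T_\lambda=2\langle0|\Psi^\dagger\Gamma_\lambda\Phi|H\rangle,\qquad \Gamma_\lambda=(\alpha e)-\delta_{\lambda1}, \tag{3}
$$

where $e=\epsilon^*,\hat{\mathbf z},\epsilon$ for $\lambda=0,1,2$. The state $|H\rangle$ is normalized nonrelativistically. The longitudinal polarization vector of the $\gamma^*$ equals $(1,\hat{\mathbf z})/\sqrt r$ up to a multiple of its momentum, so the longitudinal amplitude is $T_1/\sqrt r$.

### B. Effective vertex

Define $\rho=(\sigma\pi)$, $E=\sqrt{1+\rho^2}$, and, in the chiral representation,

$$
R_\pm=\frac{E+1\pm\rho}{\sqrt{2E(E+1)}},\qquad
\xi_+=\frac1{\sqrt2}\begin{pmatrix}R_+\\R_-\end{pmatrix},\qquad
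\xi_-=\frac1{\sqrt2}\begin{pmatrix}R_-\\-R_+\end{pmatrix}.
$$

Then $H_D\xi_\pm=\pm\xi_\pm E$. We introduce Pauli fields through $\Psi=(\xi_+,\xi_-)\,e^X(\psi,\chi)^T$. The generator $X$ is anti-Hermitian and block off-diagonal, and it removes the mixing of $\psi$ and $\chi$ caused by $\mathcal E$. To first order in $\mathcal E$, the Hamiltonians of $\psi$ and $\chi$ are

$$
H_\pm=\pm E-\xi_\pm^\dagger[\pi_0,\xi_\pm]. \tag{4}
$$

This is tree-level NRQCD. Our choice of $X$ also fixes the field redefinitions on which individual order-$v^4$ coefficients depend.

Equation (3) now takes the form $T_\lambda=\langle0|\chi^\dagger K_\lambda\psi|H\rangle$. We express $K_\lambda$ through the relative momentum $p$, defined by $p^iO=\frac12\{\pi^i,O\}$, with products symmetrized in their indices. A term has $C=+1$ when its total number of factors $\sigma$, $p$, $\mathcal E$, and $B$ is even.

The scaling rules are $p,\nabla\sim v$, $\mathcal E\sim v^3$, and $B\sim v^4$, and a time derivative costs $v^2$. We need $K_\lambda$ through order $v^4$ for $\eta_Q$ and through order $v^5$ for $\chi_{QJ}$. Terms quadratic in field strengths start at order $v^6$. So does $\nabla\times\mathcal E$, which the Bianchi identity relates to $[\pi_0,B]$.

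Three backgrounds therefore determine $K_\lambda$: zero field, a time-dependent scalar potential, and a static magnetic field. Gauge invariance fixes the vertices with further gluons.

#### 1. Field-free part

For commuting momenta,

$$
\begin{aligned}
&R_\mp R_\pm=\frac1E,&& R_\mp\sigma R_\pm=S\pm\frac{i\,p\times\sigma}{E},&& S\equiv\sigma-\frac{p(\sigma p)}{E(E+1)},\\
&R_\pm^2=1\pm\frac{(\sigma p)}E,&& R_\pm\sigma R_\pm=\frac{\sigma\pm p}{E}+\frac{p(\sigma p)}{E(E+1)}.
\end{aligned}\tag{5}
$$

The solution of Eq. (2) is $\Phi=x\,\xi_+\psi$, with $x=\mathcal V/(E-p_z)$. The $C$-even parts of the vertices are

$$
\begin{aligned}
K_0&=\frac{1+uE\,(p_\perp S_\perp)-p_zS_z+i(1+uE)(\sigma\times p)_z}{E^2-p_z^2},\\
K_{1,2}&=\frac{2uE\,(\epsilon p)(eS)}{E^2-p_z^2}.
\end{aligned}\tag{6}
$$

#### 2. Chromoelectric part

Take $gA^0=\varphi\,e^{-i\nu t+2i\mathbf h\cdot\mathbf x}$, so that $\mathcal E=2h\varphi$. Unprimed quantities are evaluated at momentum $p-h$ and primed ones at $p+h$. To first order in $\varphi$, the quark wave changes by

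$$
\delta\Psi=\xi_+'\frac{\varphi\,\xi_+'^\dagger\xi_+}{E+\nu-E'}+\xi_-'b,\qquad
b=\frac{\varphi\,\xi_-'^\dagger\xi_+}{\Omega},\qquad \Omega=E+E'+\nu. \tag{7}
$$

The first term is the NRQCD evolution of $\psi$. The second comes from $X$, and by unitarity $\Psi^\dagger$ contains $-\chi^\dagger b\,\xi_+^\dagger$. Equation (2) becomes

$$
\mathcal D\,\delta\Phi=\mathcal V'\delta\Psi+\Big[\varphi\Big(1+uE+\frac{u\nu}2\Big)+\frac u2(\alpha\mathcal E)\Big]x\xi_+ ,
$$

where $\mathcal D=E'-p_z-h_z+(E+\nu-E')(1+u\Omega/2)$.

Matching requires us to subtract the NRQCD diagram, which is $x'$ times the first term of Eq. (7). This cancels the pole at $E+\nu=E'$. We simplify the remainder with the completeness of $\xi'_\pm$ and the identity $(\alpha\mathcal E)\xi_+=\varphi(E'-E)\xi_+-2E'\Omega\,\xi_-'b$. The result is

$$
\begin{aligned}
K^{\rm el}_\lambda={}&-2b\,\xi_+^\dagger\Gamma_\lambda x\xi_+
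+2\Big(1+\frac{2E'}{\mathcal D}\Big)\xi_-'^\dagger\Gamma_\lambda x'\xi_-'b
-\frac{2+u\Omega}{\mathcal D}\,\varphi\,\xi_-'^\dagger\Gamma_\lambda(x'-x)\xi_+\\
&+\frac{2uE'\Omega}{\mathcal D}\,\xi_-'^\dagger\Gamma_\lambda(x'-x)\xi_-'b
+\frac u{\mathcal D}\,\xi_-'^\dagger\Gamma_\lambda[(\alpha\mathcal E),x]\xi_+ .
\end{aligned}\tag{8}
$$

Equation (8) is exact in $p$, $h$, and $\nu$. We label its five terms (a)–(e).

Term (e) equals $uR_-'N_\lambda(\mathcal E)R_+/[\mathcal D(E-p_z+h_z)]$, where for any vector $Y$

$$
N_0(Y)=(1-\sigma_z)Y_z-(\epsilon^*\sigma)(\epsilon Y),\quad
N_1(Y)=(\sigma_z-1)(\epsilon Y),\quad
N_2(Y)=(\epsilon\sigma)(\epsilon Y).
$$

We denote the spin-dependent part of $N_\lambda(\mathcal E)$ by $(n\sigma)$.

Only two limits of Eq. (8) are needed. For $h\to0$ at fixed $\mathcal E$, we have $b=-(\mathcal ES)/(2E\Omega)$ and $\varphi(x'-x)=\mathcal E\cdot\partial x/\partial p$. For $p=0$, we have $b=-(\sigma\mathcal E)/(2E\Omega)$ and $R'_\mp=R_\pm$. In both limits Eq. (5) supplies all the spinor products.

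The spin-singlet terms of order $p\,\mathcal E$ in $K_0$, from (a), (b), (c), and (e) in turn, are

$$
\begin{aligned}
&\tfrac14[(p\mathcal E)-p_z\mathcal E_z]+\tfrac14[3(p\mathcal E)+5p_z\mathcal E_z]+(1+u)[(p\mathcal E)-3p_z\mathcal E_z]+2up_z\mathcal E_z\\
&\qquad=(2+u)(p_\perp\mathcal E_\perp).
\end{aligned}\tag{9}
$$

The spin-triplet terms of orders $\mathcal E$ and $\nu\mathcal E$ are

$$
\begin{aligned}
&-2u(1+u)(e\sigma)(\epsilon\mathcal E)+u(n\sigma)+\delta_{\lambda0}\big[(1+u)\sigma_z\mathcal E_z-\tfrac12(\sigma\mathcal E)-i(\sigma\times\mathcal E)_z\big]\\
&+\nu\big[(2u+3u^2+2u^3)(e\sigma)(\epsilon\mathcal E)-u(1+u)(n\sigma)\big]\\
&+\nu\,\delta_{\lambda0}\big[(\tfrac34+\tfrac u2)(\sigma\mathcal E)+i(1+\tfrac u2)(\sigma\times\mathcal E)_z-(1+\tfrac{3u}2+u^2)\sigma_z\mathcal E_z\big].
\end{aligned}\tag{10}
$$

With $G=(p\mathcal E)-3p_z\mathcal E_z$, those of order $p^2\mathcal E$ are

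$$
\begin{aligned}
\text{(a+b)}={}&2u(1+\delta_{\lambda1})(\epsilon p)(ep)(\sigma\mathcal E)
+\delta_{\lambda0}\big[(\tfrac34p^2-3p_z^2)(\sigma\mathcal E)+\tfrac14(\sigma p)(p\mathcal E)\\
&\quad+2ip_\perp^2(\sigma\times\mathcal E)_z+\tfrac i2(\sigma\times p)_z(p\mathcal E)-\tfrac{3i}2p_z\,\sigma\cdot(\mathcal E\times p)\big],\\
\text{(c)}={}&-2u(1+u)\big[(e\sigma)(\epsilon\mathcal E)(3p_z^2-p^2)-\tfrac12(ep)(\sigma p)(\epsilon\mathcal E)-(e\sigma)(\epsilon p)G\big]\\
&-u^2p^2(e\sigma)(\epsilon\mathcal E)+\delta_{\lambda0}\tfrac u2p^2\sigma_z\mathcal E_z\\
&-\delta_{\lambda0}(1+u)\big[3\sigma_zp_z(p\mathcal E)-\sigma_z\mathcal E_z(6p_z^2-\tfrac32p^2)+\tfrac12p_z\mathcal E_z(\sigma p)-i(\sigma\times p)_zG\big],\\
\text{(e)}={}&u\big[(n\sigma)(3p_z^2-p^2)-\tfrac12(np)(\sigma p)+2ip_z\,n\cdot(p\times\sigma)\big],
\end{aligned}\tag{11}
$$

and (d) does not contribute. Those of order $h^2\mathcal E$ are

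$$
\begin{aligned}
\text{(a+b+d)}={}&2u(1+u)(1+\delta_{\lambda1})(\epsilon h)(eh)(\sigma\mathcal E)\\
&+\delta_{\lambda0}\big[(\tfrac34h^2-3h_z^2-2uh_z^2)(\sigma\mathcal E)+i(2h_\perp^2-uh_z^2)(\sigma\times\mathcal E)_z\big],\\
\text{(c)}={}&-2u(1+u)(\epsilon\mathcal E)\big[(e\sigma)(2h_z^2-\tfrac32h^2)+(\tfrac12+\delta_{\lambda1})(eh)(\sigma h)\big]-u^2h^2(e\sigma)(\epsilon\mathcal E)\\
&+\delta_{\lambda0}\,\mathcal E_z\big\{(1+u)[\tfrac32h_z(\sigma h)-2h_\perp^2\sigma_z]+\tfrac u2h^2\sigma_z\big\},\\
\text{(e)}={}&u\big[(n\sigma)(h_z^2-\tfrac32h^2)+\tfrac12(nh)(\sigma h)\big].
\end{aligned}\tag{12}
$$

Two $C$-even structures remain, and neither contributes at our accuracy. The terms $\sigma h\mathcal E$ have the parity of $\eta_Q$, but their $J=0$ part is proportional to $\nabla\times\mathcal E$. The spin-singlet terms $ph\mathcal E$ are already of order $v^5$, and in $\chi_{QJ}$ they require an additional spin flip.

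#### 3. Chromomagnetic part

In a static magnetic field, write $\Phi=(w_+,w_-)^T\psi/\sqrt2$. Equations (2) and (3) become

$$
\begin{aligned}
&w_\pm E-\pi_zw_\pm-\tfrac u2[\rho^2,w_\pm]=\big[u(\epsilon\pi)+\tfrac{1\pm1}2(\epsilon\sigma)\big]R_\pm,\\
&K_\lambda=R_-[(e\sigma)-\delta_{\lambda1}]w_++R_+[(e\sigma)+\delta_{\lambda1}]w_- ,
\end{aligned}\tag{13}
$$

where $\rho^2=\pi^2-(\sigma B)$. All magnetic terms through order $v^5$ arise from products of at most three $\pi$'s. Iterating Eq. (13) to that order, with $R_\pm=1\pm\frac12\rho-\frac18\rho^2\mp\frac3{16}\rho^3$, gives

$$
\begin{aligned}
K_\lambda={}&2u\,\mathcal Y-u(1+2p_z)N_\lambda(B)+\tfrac u2[\rho,N_\lambda(B)]+u\,\delta_{\lambda1}[\rho,(1+\pi_z)(\epsilon\pi)]\\
&+\delta_{\lambda0}\big\{R_-(1-\sigma_z)\mathcal Z+\tfrac u2(1-\sigma_z)[\rho^2,\pi_z]\big\},\\
\mathcal Y={}&(e\sigma)\big\{(1+\pi_z+\pi_z^2)(\epsilon\pi)-\tfrac58(\epsilon\pi)\rho^2+\tfrac u2[\rho^2,(\epsilon\pi)]\big\}\\
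&-\tfrac18\rho^2(e\sigma)(\epsilon\pi)-\tfrac14\rho(e\sigma)(\epsilon\pi)\rho,\\
\mathcal Z={}&1+\pi_z+\tfrac12\rho+\pi_z^2+\tfrac12\pi_z\rho-\tfrac58\rho^2+\pi_z^3+\tfrac12\pi_z^2\rho-\tfrac98\pi_z\rho^2-\tfrac7{16}\rho^3 .
\end{aligned}\tag{14}
$$

We reorder the products by means of

$$
\pi^i\pi^j\pi^k=p^ip^jp^k+\tfrac12(F^{ij}p^k+F^{ik}p^j+F^{jk}p^i)-\tfrac i6(\nabla^iF^{jk}-\nabla^kF^{ij}).
$$

Let $C=\nabla\times B$, and let $\doteq$ select the $C$-even magnetic terms of order $v^5$. For any constant vectors $a$ and $e$,

$$
\begin{aligned}
(e\sigma)(a\pi)\rho^2&\doteq\rho^2(e\sigma)(a\pi)\doteq-(ap)(eB)-\tfrac16(e\sigma)(aC)-\tfrac12\nabla_aB\cdot(\sigma\times e),\\
\rho(e\sigma)(a\pi)\rho&\doteq2(ap)(eB)-(ae)(pB)\\
&\quad+\tfrac13\big[\nabla_eB\cdot(a\times\sigma)+\nabla_\sigma B\cdot(a\times e)-(e\sigma)(aC)\big].
\end{aligned}\tag{15}
$$

The terms of $R_-(1-\sigma_z)\mathcal Z$ that are cubic in $\rho$ have the $C$-even part $\frac14\{[\sigma_z,\rho],\rho^2\}+\frac1{16}\{\rho,[\sigma_z,\rho^2]\}$. Using also $\nabla\cdot B=0$, we find

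$$
\begin{aligned}
\mathcal Y\doteq{}&\tfrac14(\epsilon p)(eB)+\tfrac14(e\epsilon)(pB)+(e\sigma)\big[\tfrac5{24}(\epsilon C)-\tfrac i6\nabla_z(\epsilon B)\big]\\
&+(\tfrac38+\tfrac u2)\nabla_\epsilon B\cdot(\sigma\times e)-\tfrac1{12}\big[\nabla_eB\cdot(\epsilon\times\sigma)+\nabla_\sigma B\cdot(\epsilon\times e)\big]
\end{aligned}\tag{16}
$$

and

$$
\begin{aligned}
K_2\doteq{}&2u\mathcal Y,\qquad K_1\doteq2u\mathcal Y+2up_z(\epsilon B),\\
K_0\doteq{}&2u\mathcal Y-\tfrac14(pB)-(\tfrac34+2u)p_zB_z+i(\tfrac74+u)(B\times p)_z-\tfrac7{24}\sigma_zC_z+\tfrac i6(\sigma\times C)_z\\
&+(\tfrac{17}{24}+\tfrac u2)\nabla_z(\sigma\times B)_z-\tfrac i2(1+u)\nabla_\sigma B_z-i(\tfrac38+\tfrac u2)\nabla_z(\sigma B)-\tfrac i6\nabla_z(\sigma_\perp B_\perp).
\end{aligned}\tag{17}
$$

We retain the spin-singlet terms $Bp$, because a heavy-quark spin can itself generate a field $B$ of order $v^4$.

### C. Perturbative matching

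#### 1. $S$-wave amplitude

Let $\langle\mathcal O_1\rangle_S=|\langle0|\chi^\dagger\psi|\eta_Q\rangle|^2$. Let $a_2$, $a_4$, $a_B$, and $a_E$ be the ratios $\langle0|\chi^\dagger O\psi|\eta_Q\rangle/\langle0|\chi^\dagger\psi|\eta_Q\rangle$ for $O=p^2$, $p^4$, $(\sigma B)$, and $(p\mathcal E)$, respectively.

Only the rotational average of $K_0$ contributes. Equation (6) gives $1-\frac23p^2+\frac8{15}p^4$, and Eq. (9) gives $\frac23(2+u)(p\mathcal E)$. At second order in $\pi$, the terms of Eq. (14) containing $\mathcal Z$, $\mathcal Y$, and $N_0$ average to $\frac13\pi^2-\rho^2$, $\frac u3(\sigma B)$, and $\frac{2u}3(\sigma B)$. Their magnetic parts sum to $(1+u)(\sigma B)$. Hence

$$
\boxed{\,T_0[\eta_Q]=\frac{\langle\mathcal O_1\rangle_S^{1/2}}{m}\Big[1-\frac23a_2+\frac8{15}a_4+(1+u)\,a_B+\frac23(2+u)\,a_E\Big]\,}\tag{18}
$$

#### 2. $P$-wave amplitudes

Define the vectors

$$
Y_1=\frac{2\mathcal Ep^2-p(p\mathcal E)}5,\quad Y_2=\frac{3p(p\mathcal E)-\mathcal Ep^2}{10},\quad Y_3=-\frac{\nabla^2\mathcal E}{20},\quad Y_4=[\pi_0,\mathcal E].
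$$

Our operator basis is

$$
\begin{aligned}
&O^{ij}_{2k}=\sigma^ip^jp^{2k}\ \ (k=0,1,2),\qquad O_E^{ij}=\sigma^i\mathcal E^j,\qquad O^{ij}_{Ek}=\sigma^iY_k^j\ \ (k=1,\dots,4),\\
&O_{B1}^{ij}=B^ip^j,\qquad O_{B2}^{ij}=\sigma^iC^j,\qquad O_{B3}^{ij}=\epsilon^{ikl}\sigma^k\nabla^{(l}B^{j)},\qquad O_F^{ij}=\sigma^kp^{(i}p^jp^{k)},
\end{aligned}\tag{19}
$$

where parentheses around indices denote the symmetric traceless part. By the Wigner–Eckart theorem,

$$
\langle0|\chi^\dagger O_n^{ij}\psi|\chi_{QJ}\rangle=t_n\,\langle0|\chi^\dagger\sigma^ip^j\psi|\chi_{QJ}\rangle ,
$$

with numbers $t_n$ that depend on $J$ but not on the helicity. Here $t_0=1$, the ratios $t_2$ and $t_E$ are of order $v^2$, and the others are of order $v^4$. The ratio $t_{B3}$ vanishes for $J=0$, and $t_F$ is nonzero only for $J=2$.

Spin symmetry selects the part of the tensor multiplying $\sigma$ that transforms as a vector. We keep only this part in the electric and field-free terms of order $v^5$. At order $v^3$ we also keep the symmetry-breaking operator $O_F$. We keep all magnetic terms. The projections are

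$$
\begin{aligned}
\mathcal E^ip^jp^k&\to\delta^{jk}Y_1^i+\delta^{ij}Y_2^k+\delta^{ik}Y_2^j,\\
\mathcal E^ih^jh^k&\to\delta^{jk}Y_3^i+\delta^{ij}Y_3^k+\delta^{ik}Y_3^j,\qquad \nu\mathcal E=Y_4,\\
\nabla^iB^j&=\tfrac12\epsilon^{ijk}C^k+\nabla^{(i}B^{j)},\\
\sigma^k\nabla^{(i}B^{j)}&\to\tfrac3{10}(\delta^{ki}y^j+\delta^{kj}y^i)-\tfrac15\delta^{ij}y^k\qquad(J=1,\ \ y^a=\epsilon^{aij}O_{B3}^{ij}),\\
\sigma^k\nabla^{(i}B^{j)}&\to\tfrac13(\epsilon^{kil}O_{B3}^{lj}+\epsilon^{kjl}O_{B3}^{li})\qquad(J=2),\\
\sigma^lp^{(i}p^jp^{k)}&\to\tfrac5{21}\delta^{li}O_F^{jk}-\tfrac2{21}\delta^{jk}O_F^{il}+\text{cyclic permutations of }ijk .
\end{aligned}\tag{20}
$$

After projection, each operator enters the vertices in the form

$$
\begin{aligned}
K_0&=A_1(O^{xx}+O^{yy})+A_2O^{zz}+iA_3(O^{xy}-O^{yx}),\\
K_1&=(A_4O^{zj}+A_5O^{jz})\epsilon^j,\qquad K_2=A_6O^{ij}\epsilon^i\epsilon^j .
\end{aligned}
$$

Its coefficients $c_{J\lambda}$ for states of definite $J$ and $\lambda$ are

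$$
c_{00}=-2A_1-A_2,\quad c_{10}=A_3,\quad c_{11}=\tfrac12(A_4-A_5),
$$

$$
c_{20}=A_1-A_2,\quad c_{21}=\tfrac12(A_4+A_5),\quad c_{22}=\tfrac12A_6 .
$$

For example, take $O_{E2}$ and $\lambda=2$. The three entries of Eq. (11) contribute $4u$, $7u+5u^2$, and $-\frac52u$ to $A_6$, so that $c_{22}=\frac{17}4u+\frac52u^2$.

Applying Eq. (20) to Eqs. (6), (10)–(12), (16), and (17), we obtain

$$
\boxed{\,|T_\lambda[\chi_{QJ}]|^2=\mathcal N_{J\lambda}\,|F_{J\lambda}|^2\,\frac{\langle\mathcal O_1\rangle_P}{m^4},\qquad F_{J\lambda}=\sum_nc^{(n)}_{J\lambda}(u)\,t_n\,}\tag{21}
$$

The normalizations are $\mathcal N_{00}=\frac13$, $\mathcal N_{10}=\mathcal N_{11}=\mathcal N_{21}=2$, $\mathcal N_{20}=\frac23$, and $\mathcal N_{22}=4$. The matrix element $\langle\mathcal O_1\rangle_P=\sum_{ij}|\langle0|\chi^\dagger\sigma^ip^j\psi|\chi_{QJ}\rangle|^2$ is that of Ref. [1], now taken separately for each $J$. The coefficients are listed in Tables I and II.

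**TABLE I.** Short-distance coefficients for $\chi_{Q0}$ and $\chi_{Q1}$. Rows after the third are of relative order $v^4$.

| $n$ | $c_{00}$ | $c_{10}$ | $c_{11}$ |
|---|---|---|---|
| $0$ | $1-2u$ | $1+u$ | $u$ |
| $2$ | $-\frac9{10}+\frac85u$ | $-\frac45-\frac3{10}u$ | $-\frac3{10}u$ |
| $E$ | $\frac12+3u+2u^2$ | $-1-\frac32u-u^2$ | $-\frac12u-u^2$ |
| $4$ | $\frac{45}{56}-\frac{48}{35}u$ | $\frac{24}{35}+\frac9{56}u$ | $\frac9{56}u$ |
| $E1$ | $\frac72-\frac{15}2u$ | $4+\frac74u$ | $\frac54u$ |
| $E2$ | $\frac72-14u-8u^2$ | $\frac{17}2+\frac{25}4u+\frac32u^2$ | $\frac34u+\frac32u^2$ |
| $E3$ | $\frac14-18u-11u^2$ | $8+\frac{31}4u+3u^2$ | $\frac94u+3u^2$ |
| $E4$ | $-\frac54-4u-4u^2-2u^3$ | $1+2u+2u^2+u^3$ | $\frac12u+u^2+u^3$ |
| $B1$ | $\frac32$ | $\frac74+\frac54u$ | $-\frac34u$ |
| $B2$ | $1-\frac23u-u^2$ | $\frac7{48}+\frac3{16}u+\frac14u^2$ | $\frac3{16}u+\frac14u^2$ |
| $B3$ | — | $-\frac{39}{40}-\frac{49}{40}u-\frac12u^2$ | $-\frac1{40}u-\frac12u^2$ |

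**TABLE II.** Short-distance coefficients for $\chi_{Q2}$.

| $n$ | $c_{20}$ | $c_{21}$ | $c_{22}$ |
|---|---|---|---|
| $0$ | $1+u$ | $u$ | $u$ |
| $2$ | $-\frac35-\frac12u$ | $-\frac12u$ | $-\frac12u$ |
| $E$ | $-1-\frac32u-u^2$ | $-\frac12u-u^2$ | $-\frac12u-u^2$ |
| $4$ | $\frac{57}{140}+\frac{123}{280}u$ | $\frac{13}{40}u$ | $\frac{107}{280}u$ |
| $E1$ | $2+\frac34u$ | $\frac54u$ | $\frac14u$ |
| $E2$ | $\frac{19}2+\frac{43}4u+\frac52u^2$ | $\frac{29}4u+\frac52u^2$ | $\frac{17}4u+\frac52u^2$ |
| $E3$ | $7+\frac{33}4u+4u^2$ | $\frac{15}4u+4u^2$ | $\frac{15}4u+4u^2$ |
| $E4$ | $1+2u+2u^2+u^3$ | $\frac12u+u^2+u^3$ | $\frac12u+u^2+u^3$ |
| $B1$ | $\frac34+\frac94u$ | $\frac54u$ | $\frac14u$ |
| $B2$ | $-\frac1{16}-\frac{17}{48}u-\frac14u^2$ | $-\frac5{48}u-\frac14u^2$ | $-\frac5{48}u-\frac14u^2$ |
| $B3$ | $-\frac{17}{24}-\frac98u-\frac12u^2$ | $-\frac{37}{72}u-\frac12u^2$ | $-\frac{29}{72}u-\frac12u^2$ |
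| $F$ | $-\frac1{14}-\frac{15}{14}u$ | $-\frac5{42}u$ | $-\frac{25}{42}u$ |

Rows 0, 2, and 4 are the first Taylor coefficients, in $p^2$, of the $P$-wave projections $f_{J\lambda}$ of Eq. (6). These are obtained from $K\to3\hat p^j\int\hat p^jK\,d\Omega_p/4\pi$. With $\beta^2=p^2/E^2$ and $L_k=\int_0^1dz\,z^{2k}/(1-\beta^2z^2)$, they are

$$
\begin{aligned}
f_{00}&=\frac3{E^3}\big[L_1-uE(L_0-L_1)\big],\\
f_{10}&=\frac{3(1+uE)}{2E^2}(L_0-L_1),\qquad f_{11}=\frac{3u}{2E}(L_0-L_1),\\
f_{20}&=\frac3{2E^2}\Big\{(1+uE)\Big[\frac{3L_2-L_1}E+3(L_1-L_2)\Big]-u(3L_1-L_0)\Big\},\\
f_{21}&=\frac{3u}E\Big[\frac{L_1-L_2}E+\frac{L_0-3L_1+2L_2}2\Big],\\
f_{22}&=\frac{3u}{4E}\Big[\frac{L_0-2L_1+L_2}E+L_0-L_2\Big].
\end{aligned}\tag{22}
$$

We claim no priority for Eq. (22). Free-quark amplitudes of this kind are known for two real photons [19], and Ref. [10] cites a resummation for quarkonium $+\,\gamma$ by Trunin that we have not examined.

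#### 3. Equations of motion

The matrix elements obey relations of the Gremm–Kapustin type [20]. Taking the time derivative of $\langle O\rangle\equiv\langle0|\chi^\dagger O\psi|H\rangle$ gives

$$
M\langle O\rangle=\langle OH_+-H_-O+[\pi_0,O]\rangle .
$$

Let $E_b=(M-2m)/m$. For $O=1$ and $p^2$, Eq. (4) yields

$$
E_b=a_2-\tfrac14a_4-a_B,\qquad E_ba_2=a_4+2a_E. \tag{23}
$$

For $O=O_0$, $O_2$, and $O_E$, Eqs. (4), (15), and (20) yield

$$
\begin{aligned}
E_b&=t_2+t_E-\tfrac14t_4+\tfrac12\ell_J(t_{E1}-t_{E2})-\tfrac52t_{E3}-t_{B1}+(\tfrac14\ell_J-\tfrac16)t_{B2}+\tfrac12t_{B3},\\
E_bt_2&=t_4+5t_{E1}+10t_{E2}+5t_{E3},\\
E_bt_E&=3t_{E1}+2t_{E2}+5t_{E3}+t_{E4},
\end{aligned}\tag{24}
$$

where $\ell_J=-2,-1,1$ for $J=0,1,2$. In the first line, the $t_{E1}-t_{E2}$ term comes from the spin-orbit interaction and the $t_{E3}$ term from the Darwin interaction.

### D. Cross section

The relativistically normalized amplitudes are $4\pi\alpha e_Q^2\sqrt{2M}$ times $T_0$, $T_1/\sqrt r$, and $T_2$, where $e_Q$ is the fractional quark charge. Contracting them with the lepton tensor gives

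$$
\begin{aligned}
\frac{d\sigma}{d\cos\theta}&=\frac{2\pi^2e_Q^4\alpha^3M(1-r)}{s^2}\Big[(1+\cos^2\theta)\big(|T_0|^2+|T_2|^2\big)+\frac{2\sin^2\theta}{r}|T_1|^2\Big],\\
\sigma&=\frac{16\pi^2e_Q^4\alpha^3M(1-r)}{3s^2}\Big(|T_0|^2+\frac{|T_1|^2}r+|T_2|^2\Big),
\end{aligned}\tag{25}
$$

where $\theta$ is the photon angle in the $e^+e^-$ rest frame. Continuing the amplitudes to $s=0$ gives

$$
\Gamma_{\gamma\gamma}=\frac{2\pi e_Q^4\alpha^2}{2J+1}\Big(|T_0|^2+|T_2|^2\Big)_{u=-2m/M}. \tag{26}
$$

Together with Eqs. (18) and (21), these are the factorization formulas through relative order $v^4$.

The terms of order $v^2$ cancel in two observables. First, $u(s)-u(0)=(2m/M)/(1-r)$, so Eq. (18) implies

$$
\frac{\sigma[\eta_Q+\gamma]}{\Gamma[\eta_Q\to\gamma\gamma]}=\frac{8\pi\alpha M(1-r)}{3s^2}\Big|1+\frac{\delta_\eta}{1-r}\Big|^2,\qquad\delta_\eta=a_B+\tfrac23a_E . \tag{27}
$$

Second, put $w=u(1+E_b/2)=r/(1-r)$. Table I and Eq. (24) give $wF_{10}-(1+w)F_{11}=u(1+u)\,\delta_\chi$, where

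$$
\delta_\chi=-t_{E1}+3t_{E2}+2t_{B1}-\tfrac14t_{B2}-\tfrac7{10}t_{B3}. \tag{28}
$$

It follows that $F_{10}/F_{11}=(1+\delta_\chi)/r$, and therefore

$$
\frac{d\sigma[\chi_{Q1}+\gamma]}{d\cos\theta}\propto1+\alpha_\theta\cos^2\theta,\qquad
\alpha_\theta=\frac{|1+\delta_\chi|^2-2r}{|1+\delta_\chi|^2+2r}. \tag{29}
$$

Both $\delta_\eta$ and $\delta_\chi$ are of order $v^4$ and contain only operators with field strengths. A resummation of the field-free operators gives no correction to either observable.

### E. Checks

*Known limits.* At leading order in $v$, Eq. (25) reproduces the cross sections of Ref. [1]. For $s\to\infty$, expanding the factor $M$ with Eqs. (23) and (24) gives $-\frac56$, $-\frac{13}{10}$, and $-\frac7{10}$ for the relative coefficients of $a_2$ or $t_2$ in $\eta_Q$, $\chi_{Q0}$, and $\chi_{Q2}$ production. These agree with Ref. [10]. At $s=0$, the $\eta_Q$ width is proportional to $1-\frac43a_2+\frac{10}9a_2^2+\frac25a_4$. The last two coefficients add up to the value $\frac{68}{45}$ of Ref. [13].

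*Landau–Yang theorem.* At $s=0$ we have $u=-1/(1+E_b/2)$, and Table I gives

$$
\begin{aligned}
F_{10}={}&\tfrac12E_b-\tfrac14E_b^2-(\tfrac12+\tfrac3{20}E_b)t_2-(\tfrac12-\tfrac14E_b)t_E+\tfrac{21}{40}t_4\\
&+\tfrac94t_{E1}+\tfrac{15}4t_{E2}+\tfrac{13}4t_{E3}+\tfrac12t_{B1}+\tfrac5{24}t_{B2}-\tfrac14t_{B3}.
\end{aligned}
$$

After Eq. (24) is inserted, the coefficient of every $t_n$ vanishes. Thus $\chi_{Q1}\to\gamma\gamma$ is forbidden, as it must be. This condition was not imposed in the derivation.

*Current conservation.* The Ward identity requires $T_1=2uM\langle0|\Psi^\dagger\Phi|H\rangle$. We evaluated the right side separately by setting $\Gamma_\lambda\to1$ and using the equations of motion. The result reproduces all the electric and magnetic entries of $c_{11}$ and $c_{21}$.

*An exact solution.* If the momenta and a purely electric field all point along $\hat{\mathbf z}$, Eq. (2) is solved by $\Phi=\frac12(1+\gamma_5)(\Sigma\epsilon)\gamma^0\Psi$. The $C$-even spin-triplet part of $T_0$ then reduces to the scalar density $\bar\Psi\Psi$, whose electric part is

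$$
\sigma_z\mathcal E_z\big(\tfrac12-p^2-\tfrac34h^2-\tfrac14\nu\big).
$$

Equations (10)–(12) give the same expression, with all dependence on $u$ cancelling.

## III. PARAMETERS FOR THE NUMERICAL ANALYSIS

The numbers below are direct evaluations of the preceding formulas. For comparison with Ref. [1], we use $\sqrt s=10.58$ GeV, $m_c=1.4$ GeV, and the meson masses adopted there.

| $H$ | $\eta_c$ | $\eta_c(2S)$ | $\chi_{c0}$ | $\chi_{c1}$ | $\chi_{c2}$ | $\eta_b$ |
|---|---|---|---|---|---|---|
| $M$ (GeV) | 2.9804 | 3.638 | 3.41475 | 3.51066 | 3.5562 | 9.3889 |

We take $\alpha=1/131$ at both ends of the virtual photon and $\alpha=1/137$ for real photons. The leading matrix elements cancel from all the quantities that we quote.

## IV. PREDICTIONS FOR THE $B$ FACTORIES

### A. Uncertainties

We have not determined the gluonic matrix elements of order $v^4$, so they appear as parameters. Our formulas fix their coefficients but do not by themselves reduce the numerical uncertainty of the absolute cross sections. The radiative corrections of Refs. [4–8] must also be added before a comparison with data.

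Completeness refers to the scaling rules of Ref. [2]. The more conservative counting of Ref. [14] would require further $P$-wave operators at this order.

The powers of $u$ in Tables I and II show that the expansion requires $\omega\gg mv^2$. This holds for charmonium, where $u\approx0.1$. It is doubtful for $\chi_{bJ}$, where $u$ is about 6, and we quote no numbers for those states.

### B. Exclusive $\eta_Q+\gamma$ production

In units of fb/keV, Eq. (27) gives

$$
\frac{\sigma}{\Gamma_{\gamma\gamma}}=
\begin{cases}
5.70\,|1+1.09\,\delta_\eta|^2,&\eta_c,\\
6.67\,|1+1.13\,\delta_\eta|^2,&\eta_c(2S),\\
4.15\,|1+4.7\,\delta_\eta|^2,&\eta_b,
\end{cases}
$$

with a separate $\delta_\eta$ for each state. As an illustration, $|\delta_\eta|\approx v^4\approx0.05$ would change the $\eta_c$ ratio by about 11%. Equation (18) also holds for $s<0$, so the same parameter enters the shape of the spacelike transition form factor and could be constrained there.

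### C. Exclusive $\chi_{cJ}+\gamma$ production

For $\chi_{c1}$, the state observed by Belle, Eq. (29) gives

$$
\alpha_\theta=0.639+0.59\,\mathrm{Re}\,\delta_\chi .
$$

For $\chi_{c0}$ and $\chi_{c2}$, we can evaluate the part of the correction that needs no new input. If $t_F$ and all field-strength matrix elements are set to zero, the equations of motion fix $E=M/2m$ in Eq. (22). The ratio $\sigma/\Gamma_{\gamma\gamma}$ then depends on $m$ only through $\beta^2=1-4m^2/M^2$. Table III shows its expansion.

**TABLE III.** Field-free part of $\sigma/\Gamma_{\gamma\gamma}$ in fb/keV, summed through the indicated order.

| $H$ | $\beta^0$ | $\beta^2$ | $\beta^4$ | all orders |
|---|---|---|---|---|
| $\chi_{c0}$ | 0.416 | 0.522 | 0.547 | 0.555 |
| $\chi_{c2}$ | 9.8 | 11.7 | 12.1 | 12.3 |

The field-free terms of order $v^4$ add about 4–5%, and higher orders add less than 2%. The gluonic operators have coefficients of order one or larger, so this rapid convergence should not be taken as an estimate of the full order-$v^4$ correction.

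## V. SUMMARY

We have extended the NRQCD formulas for $e^+e^-\to\eta_Q+\gamma$ and $\chi_{QJ}+\gamma$ from relative order $v^2$ to relative order $v^4$. The helicity amplitudes are given in Eqs. (18) and (21) and Tables I and II. They determine the angular distributions, the total cross sections, and the two-photon widths through Eqs. (25) and (26).

For $\eta_Q$, the terms of orders $\alpha_s^2$, $\alpha_sv^2$, and $v^4$ are now all available. For $\chi_{QJ}$, the remaining gap at this level is, to our knowledge, the one-loop coefficient of the chromoelectric operator $O_E$.

The ratio $\sigma[\eta_Q+\gamma]/\Gamma[\eta_Q\to\gamma\gamma]$ and the $\chi_{Q1}+\gamma$ angular distribution receive their first tree-level relativistic corrections at the order computed here. Each depends on one combination of gluonic matrix elements, $\delta_\eta$ or $\delta_\chi$, which could be measured or computed on the lattice.

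## References

[1] H. S. Chung, J. Lee, and C. Yu, Phys. Rev. D **78**, 074022 (2008), arXiv:0808.1625.

[2] G. T. Bodwin, E. Braaten, and G. P. Lepage, Phys. Rev. D **51**, 1125 (1995).

[3] S. Jia *et al.* (Belle Collaboration), Phys. Rev. D **98**, 092015 (2018).

[4] W.-L. Sang and Y.-Q. Chen, Phys. Rev. D **81**, 034028 (2010).

[5] D. Li, Z.-G. He, and K.-T. Chao, Phys. Rev. D **80**, 114014 (2009).

[6] L.-B. Chen, Y. Liang, and C.-F. Qiao, JHEP **01** (2018) 091; W.-L. Sang, F. Feng, and Y. Jia, JHEP **10** (2020) 098; *The next-to-next-to-leading-order QCD corrections to $e^+e^-\to\eta_c/\chi_{cJ}+\gamma$ at B factories*, JHEP **05** (2026) 163, arXiv:2512.04758.

[7] H. S. Chung, J.-H. Ee, D. Kang, U-R. Kim, J. Lee, and X.-P. Wang, JHEP **10** (2019) 162.

[8] G.-Z. Xu, Y.-J. Li, K.-Y. Liu, and Y.-J. Zhang, JHEP **10** (2014) 071.

[9] N. Brambilla, W. Chen, Y. Jia, V. Shtabovenko, and A. Vairo, Phys. Rev. D **97**, 096001 (2018), arXiv:1712.06165.

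[10] X.-P. Wang, G.-Z. Xu, Y.-J. Li, and K.-Y. Liu, arXiv:2610.28911.

[11] Y. Fan, J. Lee, and C. Yu, arXiv:1211.4111.

[12] I. Babiarz, C. A. Flett, M. A. Ozcelik, W. Schäfer, and A. Szczurek, arXiv:2509.15310.

[13] G. T. Bodwin and A. Petrelli, Phys. Rev. D **66**, 094011 (2002).

[14] N. Brambilla, E. Mereghetti, and A. Vairo, JHEP **08** (2006) 039, arXiv:hep-ph/0604190.

[15] N. Brambilla, H. S. Chung, W. K. Lai, V. Shtabovenko, and A. Vairo, arXiv:1907.06473.

[16] J. P. Ma and Q. Wang, Phys. Lett. B **537**, 233 (2002).

[17] V. A. Novikov, M. A. Shifman, A. I. Vainshtein, and V. I. Zakharov, Fortsch. Phys. **32**, 585 (1984).

[18] L. L. Foldy and S. A. Wouthuysen, Phys. Rev. **78**, 29 (1950).

[19] E. S. Ackleh, T. Barnes, and F. E. Close, Phys. Rev. D **46**, 2257 (1992).

[20] M. Gremm and A. Kapustin, Phys. Lett. B **407**, 323 (1997).
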